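\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\large\bf NEUTRINO BACKGROUND AND\\ THE RANGE OF INDUCED GRAVITATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10mm}
In this paper it is proved that the energy induced between two bodies by a
background of free neutrinos, averaged over their distance, falls at least as
the inverse square of the distance. The estimate holds to all orders in the
coupling, and its constant depends neither on the coupling nor on the density
and energy spectrum of the background. In the lowest order we also find the
only spectrum that produces the Lobachevskij potential, and with it the exact
relation between the Newton constant~$G_N$, the inverse range~$H$ and the
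neutrino density.

\vspace{10mm}

In 1968 Feinberg and Sucher~\cite{fs} found that the exchange of a pair of
massless neutrinos in vacuum gives the potential
\begin{equation}\label{FS}
 U_0(r)=\frac{g_1g_2}{8\pi^3r^5}
\end{equation}
($\hbar=c=1$; $g_j$ is $\sqrt2\,G_F$ times the weak vector charge of body
$j$). Feynman had already examined neutrino exchange as a possible origin of
gravitation~\cite{fey}. Koryukin~\cite{kor} proposed that a dense neutrino
background gives instead the Lobachevskij potential
\begin{equation}\label{Lob}
 V(r)=-\frac{2A}{L}\,\frac{1}{e^{2r/L}-1},\qquad A=G_Nm_1m_2,\qquad L=1/H,
\end{equation}
where $m_1,m_2$ are the masses of the bodies and $H$ is identified with the
Hubble constant. A count of exchanged quasi-particles led him to the estimates
$G_N\sim\sigma_\nu$ and $H\sim\rho\sigma_\nu$ ($\sigma_\nu$ is a scattering
cross-section, $\rho$ is the background density), and so to
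$H/G_N\sim\rho\sim m_\pi^3$.

In order $G_F^2$ the background force has been calculated for thermal
spectra~\cite{hp,fgn}, and written as an integral over an arbitrary
spectrum~\cite{gho}. The potential does behave as $1/r$ at distances below the
wavelength of the background~\cite{bf}. Along a neutrino beam an enhancement
by twenty orders of magnitude was reported in~\cite{gho}. It was disputed by
Blas et al.~\cite{bla}, who also noted that the Pauli principle restricts the
admissible distributions. Gan and Xu~\cite{gx} showed that forces in a beam
are non-reciprocal, and treated two spheres in a scalar wave beyond the Born
approximation. For a degenerate Fermi gas there are non-perturbative results
for hard spheres~\cite{bw} and for zero-range scatterers~\cite{nis}.

Each of these works is either perturbative or concerns particular bodies in a
particular state. The hypothesis (\ref{Lob}) leaves both the coupling and the
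state free, so we need an estimate uniform in both. To our knowledge no such
estimate has been given before.

Let $h_0=-i\alpha\cdot\nabla+\beta m$ be the Dirac Hamiltonian with mass
$m\ge0$, or let $h_0=-i\sigma\cdot\nabla$ be the Weyl Hamiltonian ($m=0$). We
describe body $j$ by an arbitrary bounded self-adjoint operator $V_j$ acting
inside the ball $|x|\le a$, for example a matrix potential of any shape and
strength. The second body is then translated by $re$, where $e$ is a fixed
unit vector and $r>2a$. Every level $E$ of the full Hamiltonian $h$ has an
occupation $n(E)$, of which we require only measurability and the Pauli
principle,
\begin{equation}\label{Pauli}
 0\le n(E)\le1 .
\end{equation}
The negative levels are included, so the vacuum is $n(E)=\theta(-E)$.

For $\im z>0$ the resolvent $G(z)=(h_0-z)^{-1}$ has the kernel
$(h_0+z)D(x-y)$, where
\[
 D(x)=\frac{e^{ik|x|}}{4\pi|x|},\qquad k=\sqrt{z^2-m^2},\qquad \im k>0 .
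\]
Let $G_{12}$ and $G_{21}$ be the operators on the ball with the smooth kernels
$(h_0+z)D(x-y\mp re)$. Put
\begin{equation}\label{TK}
 T_j=V_j-V_j(h_0+V_j-z)^{-1}V_j,\qquad K(z,r)=T_1G_{12}T_2G_{21}.
\end{equation}
The operator $K$ is of trace class, and the interaction energy is
\begin{equation}\label{U}
 U(r)=\int n(E)\,\xi(E+i0,r)\,dE,\qquad \xi=\frac1\pi\im\ln\det(1-K),
\end{equation}
with the branch that vanishes as $z\to i\infty$. This is the standard Krein
formula in its multiple-scattering form~\cite{bw,kk,hsw}. It expresses the
fact that the force is $-\Tr[n(h)\partial_rh]$, while
$\Tr[(h-z)^{-1}\partial_rh]=\partial_r\ln\det(1-K)$ after the one-body term is
subtracted. An ultraviolet cutoff may be absorbed in $n$; the estimate below
shows that the averaged energy needs none. For a Majorana field (\ref{U}) is
halved, and flavours that the bodies do not mix contribute additively.

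Fix a smooth function $w$ with compact support in $(1,2)$, and write
$\av{f}_R=\int w(r/R)f(r)\,dr/R$. Our main result is the following.

{\it There is a constant $C$, depending only on $w$, such that for all $m$,
$V_1$, $V_2$, all $n$ obeying {\rm(\ref{Pauli})} and all $R\ge100a$}
\begin{equation}\label{main}
 |\av{U}_R|\le\int|\av{\xi(E+i0,\cdot)}_R|\,dE\le C\,\frac{\ell}{R^2},
 \qquad
 \ell=\begin{cases}a,& mR\le1,\\ 1/m,& mR>1.\end{cases}
\end{equation}

Replacing $w$ by $w'$ gives $|\av{F}_R|\le C\ell/R^3$ for the force $F=-U'$.
For Weyl neutrinos this also covers an arbitrary anisotropic distribution of
incoming waves, provided the axial force is averaged over the orientations of
the pair. Indeed, the force is linear in the occupations, and there is one
state for each momentum and sign of energy. The orientation average therefore
replaces the occupations by their angular means, which obey (\ref{Pauli}).

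The limits of the statement should be noted. Space is flat, the scattering is
elastic, and the neutrinos do not interact with each other. In particular the
collective modes of a pair condensate, also mentioned in~\cite{kor}, are not
covered. For $m>0$ the two helicities are equally populated. Finally, we do
not evaluate $C$; explicit constants will be obtained below in the lowest
order only.

The proof has four steps. Its idea is to continue $\xi$ to complex distances,
where fast neutrinos are damped. We take $R=1$, so that $a\le1/100$. The
letter $C$ will denote various constants independent of $m$, $a$, $V_j$, $n$
and the energy.

The first step is to show that, for real $r$ and $\im z>0$,
\begin{equation}\label{slit}
 K(z,r)\ \text{has no eigenvalue in}\ [1,\infty).
\end{equation}
(For Bose fields at imaginary frequency a property of this kind is used
in~\cite{kk}.) Suppose $Kf_1=\lambda^{-2}f_1$ with $f_1\ne0$ and
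$0<\lambda\le1$. Put $f_2=-\lambda T_2G_{21}f_1$, so that
$f_1=-\lambda T_1G_{12}f_2$, and place $f_j$ and $V_j$ at the position of body
$j$. Since $(1+V_jG)T_j=V_j$, we have $f_j=-V_ju_j$, where
$u_1=G(f_1+\lambda f_2)$ and $u_2=G(f_2+\lambda f_1)$. Hence the number
\[
 \sum_j\av{f_j,u_j}=\lambda\av{f_1+f_2,G(f_1+f_2)}
 +(1-\lambda)\sum_j\av{f_j,Gf_j}
\]
is real. But $\im\av{f,Gf}=\im z\,\|Gf\|^2>0$ for $f\ne0$, and $f_1+f_2\ne0$
because the balls are disjoint. This contradiction proves (\ref{slit}).

Wherever (\ref{slit}) holds, the sum $\sum_i\ln(1-\kappa_i)$ over the
eigenvalues of $K$, taken with principal logarithms, equals
$-\int_0^1\Tr[K(1-\lambda K)^{-1}]\,d\lambda$. It is thus analytic in $K$, and
it is the branch chosen in (\ref{U}). Since
$|\arg(1-\kappa)|\le\pi\min(1,|\kappa|)$, we obtain there
\begin{equation}\label{xip}
 |\xi|\le\sum_i|\kappa_i|^p,\qquad 0<p\le1 .
\end{equation}

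The second step is to expand the propagators. Cover the energy axis by the
intervals $I=[E_0-\eta,E_0+\eta]$, where $\eta=1/(4+4m)$ and
$E_0\in2\eta\mathbb Z$. For each interval put
\[
 z_0=E_0+i\eta,\qquad \Lambda=1+|E_0^2-m^2|^{1/2},
\]
and consider $z=E+i\varepsilon$ with $E\in I$, $0<\varepsilon\le\eta/2$. From
$|E_0|\le m+\Lambda$ we get $|z^2-E_0^2|\le C\Lambda$, and hence
$\Lambda/C\le1+|k|\le C\Lambda$. If $\delta=\bigl||E_0|-m\bigr|$, then
$|E_0^2-m^2|\ge\delta\max(m,\delta)$, which gives
$\Lambda^2\ge\max\bigl(1,\delta/(64\eta)\bigr)$. Therefore, uniformly in $m$,
\begin{equation}\label{sum}
 \sum_I\Lambda^{-4}\le C .
\end{equation}

Write $k_1=|\re k|$ and $k_2=\im k$. We allow the complex distances
\begin{equation}\label{rect}
 r=s\pm it,\qquad \tfrac12\le s\le\tfrac52,\qquad 0\le t\le\tfrac14,
\end{equation}
with the sign of $\re k$ (either sign if $\re k=0$). For $|x|,|y|\le1/50$ the
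distance entering $D$ is $d=\zeta(1+u_\perp^2/\zeta^2)^{1/2}$, where $u$ is
$x-y$ or $y-x$, $\zeta=r+u\cdot e$, and $u_\perp$ is the part of $u$
orthogonal to $e$. Here $\re\zeta\ge0.46$ and $|u_\perp^2/\zeta^2|<0.01$. So
$d$ is analytic in $r$ and $|\partial d/\partial r-1|<0.01$. It follows that
$\re d\ge1/4$ and $\pm\im d\ge t/2$. Every derivative of $D$ of order $J$ in
$x,y$ is therefore bounded by $C_J\Lambda^Je^{-k_2/4-k_1t/2}$.

Take a fixed smooth function $\chi$ equal to $1$ for $|x|\le3/2$ and to $0$
for $|x|\ge2$. For $a\le b\le1/100$ and $\mu\in\mathbb Z^3$, let $\psi_\mu$ be
$\chi(x/b)e^{i\mu\cdot x/b}$ times a basis spinor. Labels with finitely many
values are included in $\mu$, and $[\mu]=1+|\mu|$. We claim that on the ball
each of $G_{12}$, $G_{21}$ has the form
$\sum c_{\mu\nu}|\phi_\mu\rangle\langle\phi_\nu|$, with vectors $\phi_\mu$
that depend on $I$ but not on $z$ or $r$, and with
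\begin{equation}\label{exp}
 |c_{\mu\nu}|\le\frac{C\Lambda^{81}e^{-k_2/4-k_1t/2}}{[\mu]^{40}[\nu]^{40}},
 \qquad
 \|(h_0-z_0)\phi_\mu\|\le C\ell^{1/2}\Lambda^2[\mu]^2 .
\end{equation}

Suppose first that $m\le1$ or $|E_0|\le m/2$. Then $m\le2\Lambda$ and
$|z|\le C\Lambda$. Take $b=a$ and $\phi_\mu=\psi_\mu$. Multiply the kernel by
$\chi(x/b)\chi(y/b)$ and expand it in a Fourier series of period $2\pi b$.
Forty integrations by parts in each of $x$ and $y$ give the first inequality
in (\ref{exp}). The second follows from
$\|(h_0-z_0)\psi_\mu\|\le Ca^{1/2}\Lambda[\mu]$ and $a\le2\Lambda\ell$.

Suppose next that $m>1$ and $|E_0|>m/2$, so that $|z|\ge3m/8$. Away from the
origin $(h_0^2-z^2)D=0$. Between the two balls, therefore,
\[
 G=\frac{1}{2z}\,(h_0+z)\,D\,(h_0+z).
\]
Take $b=1/100$, expand the scalar kernel $D$ in the $\psi_\mu$ as above, and
write
\[
 (h_0+z)\psi_\mu=m^{1/2}\bigl[\phi'_\mu+m(z-E_0)\phi''_\mu\bigr],\qquad
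 \phi'_\mu=\frac{(h_0+E_0)\psi_\mu}{m^{1/2}},\qquad
 \phi''_\mu=\frac{\psi_\mu}{m^{3/2}},
\]
and likewise with $\bar z$ for the right-hand factor. The vectors $\phi_\mu$
are now the $\phi'_\mu$ and $\phi''_\mu$ together. The first inequality in
(\ref{exp}) holds because $m/|z|$ and $m|z-E_0|$ are bounded. The second is
immediate for $\phi''_\mu$, and for $\phi'_\mu$ it follows from
\[
 (h_0-z_0)(h_0+E_0)=-\nabla^2+m^2-E_0^2-i\eta(h_0+E_0).
\]
This proves (\ref{exp}).

The third step removes the dependence on the coupling. A body may have
arbitrarily sharp resonances, but they occupy a small set of energies. We show
this by Kolmogorov's weak-type argument, which is applied to resolvents in the
theory of Anderson localization~\cite{aen}. By (\ref{TK}), the function
$\tau(z)=-\av{\phi,T_j(z)\phi}$ is analytic in the upper half-plane, and
$\im\tau\ge0$. The identity $GT_jG=G-(h_0+V_j-z)^{-1}$ gives, whatever $V_j$
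is,
\[
 |\tau(z_0)|\le\frac2\eta\,\|(h_0-z_0)\phi\|^2 .
\]
For $\lambda>0$ consider the harmonic function
\[
 \re\frac{\tau}{\tau+i\lambda}
 =\frac{|\tau|^2+\lambda\im\tau}{|\tau|^2+2\lambda\im\tau+\lambda^2}.
\]
It lies between $0$ and $\min(1,|\tau|/\lambda)$, and it is at least $1/2$
where $|\tau|\ge\lambda$. Represent its value at $z_0$ by the Poisson integral
over the line $\im z=\varepsilon$. On $I$ the Poisson kernel is at least
$1/(8\eta)$, so
\[
 \operatorname{mes}\{E\in I:|\tau(E+i\varepsilon)|\ge\lambda\}
 \le32\,\|(h_0-z_0)\phi\|^2/\lambda .
\]
Normalize two vectors by $\|(h_0-z_0)\phi\|=1$ and use the polarization
identity. With (\ref{exp}) this bounds the measure of the set where
$|\av{\phi_\mu,T_j\phi_\nu}|>\lambda$ by
$C\ell\Lambda^4[\mu]^2[\nu]^2/\lambda$. Since $\sum[\mu]^{-4}$ converges, we
conclude that
\begin{equation}\label{weak}
 \operatorname{mes}\{E\in I:X>\lambda\}\le\frac{C\ell\Lambda^4}{\lambda},
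 \qquad
 X(z)=\sup_{j,\mu,\nu}\frac{|\av{\phi_\mu,T_j(z)\phi_\nu}|}{[\mu]^6[\nu]^6}.
\end{equation}
Note that $X$ does not depend on $r$.

Let $c$ and $c'$ be the coefficients of $G_{12}$ and $G_{21}$. By a cyclic
permutation of factors, $K$ has the same non-zero eigenvalues, with
multiplicities, as the matrix
\[
 \hat K_{\mu\nu}=\frac{[\nu]^{20}}{[\mu]^{20}}\sum_{\mu',\nu',\mu''}
 \av{\phi_\mu,T_1\phi_{\mu'}}\,c_{\mu'\nu'}\,
 \av{\phi_{\nu'},T_2\phi_{\mu''}}\,c'_{\mu''\nu}.
\]
Its entries are bounded by
$C\Lambda^{162}X^2[\mu]^{-14}[\nu]^{-20}e^{-k_2/2-k_1t}$. By Weyl's
inequality~\cite{sim}, $\sum|\kappa_i|^p$ does not exceed the sum of the
$p$-th powers of the singular values. For $p\le1$ the latter sum is a
subadditive function of the operator~\cite{mcc}, so it is at most
$\sum|\hat K_{\mu\nu}|^p$. Throughout the rectangle (\ref{rect}) we thus have
\begin{equation}\label{eig}
 \sum_i|\kappa_i|^p\le\bigl(Me^{-k_2/2-k_1t}\bigr)^p,\qquad
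 M=C\Lambda^{162}X^2,\qquad \tfrac14\le p\le1 .
\end{equation}

The fourth step carries (\ref{slit}) over to complex distances. Assume that
$k_1>0$ and $M\le e^{k_1/8}$. Fix $s_0\in[1,2]$, and on the part
$|s-s_0|\le1/2$ of the rectangle (\ref{rect}) consider the analytic functions
\begin{equation}\label{gauss}
 \det\bigl(1-\lambda e^{-k_1(r-s_0)^2}K(z,r)\bigr),\qquad 0\le\lambda\le1 .
\end{equation}
(A similar Gaussian multiplier is used in the semiclassical maximum principle
of Tang and Zworski~\cite{tz}.) On the side $t=0$ the factor in front of $K$
lies in $[0,1]$, so (\ref{gauss}) has no zeros there, by (\ref{slit}). On the
other three sides $(s-s_0)^2+t-t^2\ge3/16$. By (\ref{eig}), the operator
subtracted from $1$ has there a spectral radius at most $Me^{-3k_1/16}<1$, and
again there are no zeros.

By the argument principle the number of zeros inside does not depend on
$\lambda$, and for $\lambda=0$ there are none. At $r=s_0\pm it$ the Gaussian
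is the real number $e^{k_1t^2}\ge1$, so its product with $\lambda$ runs
through all of $[0,1]$. Hence (\ref{slit}) holds for $1\le s\le2$,
$0\le t\le1/4$. In this region $\xi$ is a harmonic function of $(s,t)$, and by
(\ref{xip}) and (\ref{eig}) it obeys $|\xi|\le M^pe^{-pk_1t}$.

Let $\chi_1(t)$ be smooth, equal to $1$ near $t=0$ and to $0$ near $t=1/4$.
The function
\[
 W(s,t)=\chi_1(t)\sum_{j=0}^{J}(-1)^jw^{(2j)}(s)\frac{t^{2j+1}}{(2j+1)!}
\]
satisfies $W(s,0)=0$, $\partial_tW(s,0)=w(s)$ and
$|(\partial_s^2+\partial_t^2)W|\le C_Jt^{2J+1}$. Green's formula then gives
\begin{equation}\label{green}
 |\av{\xi}_1|=\Bigl|\iint\xi\,(\partial_s^2+\partial_t^2)W\,ds\,dt\Bigr|
 \le C_JM^pk_1^{-2J-2},\qquad \tfrac14\le p\le1 .
\end{equation}

We can now show that, with no condition on $k_1$ or $M$,
\begin{equation}\label{point}
 |\av{\xi}_1|\le C\Lambda^{-170}\min(M,M^{1/3}).
\end{equation}
For real $r$, (\ref{xip}) and (\ref{eig}) always give
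\begin{equation}\label{real}
 |\xi|\le\min(M,M^{1/4})\,e^{-k_2/8}.
\end{equation}
This proves (\ref{point}) if $|k|\le2$ or $k_2\ge k_1$. Otherwise
$k_1\ge\Lambda/C$. If then $M\le e^{k_1/8}$, we use (\ref{green}) with $J=84$
and $p=1$ or $1/3$. If $M>e^{k_1/8}$, we use (\ref{real}) and
$M^{1/4}\le M^{1/3}e^{-k_1/96}$.

It remains to integrate over the energy. We have
$\min(M,M^{1/3})\le C\Lambda^{162}\min(X^2,X^{2/3})$, and by (\ref{weak})
\[
 \int_I\min(X^2,X^{2/3})\,dE\le C\ell\Lambda^4
 \Bigl(\int_0^12\,d\lambda+\frac23\int_1^\infty\lambda^{-4/3}d\lambda\Bigr).
\]
Thus $\int_I|\av{\xi}_1|\,dE\le C\ell\Lambda^{-4}$, uniformly in
$\varepsilon$. By (\ref{weak}) and (\ref{real}), the functions
$\xi(E+i\varepsilon,r)$ are bounded in $L^{3/2}(I\times[1,2])$. They converge
almost everywhere to their boundary values, and so also in $L^1$, and the
estimate passes to $\varepsilon=0$. Summing over $I$ by (\ref{sum}) and
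restoring $R$, we obtain (\ref{main}). The proof is complete.

For $m=0$ the order $a/R^2$ in (\ref{main}) cannot be improved. Take the Weyl
field in vacuum. Let $f$ be constant on the ball and normalized, and let
$V_1=V_2$ be $\lambda$ times the projector on $f\otimes\mathbb C^2$. For
$y\ge0$ put
\[
 S=\int f(x)\frac{\sinh y|x|}{y|x|}\,d^3x,\qquad
 B=\av{f,(y^2-\nabla^2)^{-1}f},\qquad
 \Delta=\frac{S^2e^{-yr}\sqrt{1+2yr}}{4\pi r^2B}.
\]
At $z=iy$ the operator $T_j$ is the same projector times
$(\lambda^{-1}+iyB)^{-1}$. By the mean value theorem for $y^2-\nabla^2$, the
only non-zero eigenvalue of $K$ is $\Delta^2B^2/(\lambda^{-1}+iyB)^2$, and it
is double. Turning the contour in (\ref{U}) gives
$U=-\pi^{-1}\int_0^\infty\ln|\det(1-K(iy,r))|\,dy$. The integrand is at most
$4\ln(1+\Delta/y)$ in modulus, so we may let $\lambda\to\infty$ and obtain
\begin{equation}\label{sharp}
 U=-\frac2\pi\int_0^\infty\ln\Bigl(1+\frac{\Delta^2}{y^2}\Bigr)dy
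 \sim-2\Delta(0)=-\frac{5a}{3r^2}\qquad(r/a\to\infty).
\end{equation}
The asymptotic form follows by dominated convergence in the variable
$y/\Delta(0)$, since $S\le S(0)e^{ya}$ and $B\ge B(0)e^{-2ya}$, with
$B(0)=3S(0)^2/(10\pi a)$. For $mR>1$ the bound (\ref{main}) has the same order
as the known energy $-0.16/(mr^2)$ of a non-relativistic particle bound by two
resonant zero-range centres~\cite{frs}.

Let us apply (\ref{main}) to gravitation, taking $w\ge0$ with unit integral.
An attraction of at least $A/r^2$ on $R\le r\le2R$ requires $A\le C\ell/R$,
and the right-hand side tends to zero as $R\to\infty$. Hence no coupling and
no spectrum produces a Newtonian tail. For the potential (\ref{Lob}), with
$R=L\ge100a$, we get
\begin{equation}\label{nogo}
 G_Nm_1m_2\le C\,\ell H .
\end{equation}
Here $\ell H\le1$, so the induced strength cannot keep growing in proportion
to the masses, however large $\sigma_\nu$ and $\rho$ are.

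In the lowest order for point bodies the constants can be found explicitly.
Then $T_j$ is replaced by $g_j\delta(x)$ acting on the left-handed component,
and $\xi=-\pi^{-1}\im\Tr K$, where for a Dirac or Weyl field
$\Tr K=g_1g_2e^{2ikr}(1+m^2r^2-2ikr)/(8\pi^2r^4)$. With the occupations
$n_\pm(k)$ of neutrinos and antineutrinos, (\ref{U}) becomes
\begin{equation}\label{Born}
 U(r)=\frac{g_1g_2}{8\pi^3r^4}\int_0^\infty
 \frac{(1-n_+-n_-)\,k\,dk}{\sqrt{k^2+m^2}}
 \bigl[(1+m_D^2r^2)\sin2kr-2kr\cos2kr\bigr].
\end{equation}
Here $m_D=m$, and the vacuum term is Abel summed. The background term is the
known formula (2.8) of~\cite{gho}; for Majorana neutrinos it holds with
$m_D=0$ (formula (3.30) there).

The bracket in (\ref{Born}) oscillates, but a suitable weight makes its
massless part positive for every $k$. With $v=2kR$,
\[
 \frac1{R^2}\int_0^\infty re^{-r/R}\bigl[\,\cdots\bigr]\,dr
 =\frac{8v^3}{(1+v^2)^3}+24\,m_D^2R^2\,\frac{v(1-v^2)}{(1+v^2)^4}.
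\]
The Pauli principle gives $|1-n_+-n_-|\le1$. We bound $k/\sqrt{k^2+m^2}$ by
$1$ in the first term and by $k/m$ in the second, and use
\[
 \int_0^\infty\frac{v^3\,dv}{(1+v^2)^3}=\frac14,\qquad
 \int_0^\infty\frac{v^2|1-v^2|\,dv}{(1+v^2)^4}=\frac1{12}.
\]
The result is that, {\it for every spectrum and every $R>0$,}
\begin{equation}\label{ceil}
 \Bigl|\frac1R\int_0^\infty r^5U(r)\,e^{-r/R}\,dr\Bigr|
 \le\frac{|g_1g_2|}{8\pi^3}\Bigl(1+\frac{m_DR}{2}\Bigr).
\end{equation}
For $m=0$ the vacuum potential (\ref{FS}) gives equality. In this mean,
therefore, no background of massless neutrinos strengthens the
Feinberg--Sucher interaction at all. After averaging over directions this
includes the beams of~\cite{gho}.

Inserting (\ref{Lob}) in (\ref{ceil}) with $R=L$, and keeping only the first
term of its expansion in $e^{-2r/L}$, we find
$AL^4<0.013\,|g_1g_2|(1+m_DL/2)$. For two neutrons $g_1g_2=G_F^2/2$ and
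$A\approx5.9\cdot10^{-39}$. With three flavours lighter than $1$~eV this
requires $L<1$~nm, whereas the Hubble length is about $10^{26}$~m.

Finally, the form (\ref{Lob}) itself can be produced exactly. Consider one
massless flavour with $g_1g_2>0$ and an isotropic background of finite
density. Put $N=n_++n_-$ and $U_b=U-U_0$. From (\ref{Born}),
\[
 \frac1r\,\frac{d}{dr}\bigl(r^4U_b\bigr)
 =-\frac{g_1g_2}{2\pi^3}\int_0^\infty k^2N(k)\sin2kr\,dk ,
\]
and $r^4U_b\to0$ as $r\to0$. So $U_b$ and $N$ determine each other uniquely.
For $U_b=V$, inversion of the sine transform and an integration by parts give
\[
 N=-\frac{32\pi^2}{g_1g_2}\,\frac{d}{dq}\,\frac{Y''(q)}{q}\bigg|_{q=2k},
 \qquad
 Y(q)=\int_0^\infty V(r)\sin qr\,dr=-\frac{\pi A}{2}\,
 {\cal L}\Bigl(\frac{\pi qL}{2}\Bigr),
\]
where ${\cal L}(x)=\coth x-1/x$. That is,
\begin{equation}\label{N}
 N(k)=\frac{\pi^7AL^4}{g_1g_2}\,Q(\pi kL),
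\end{equation}
\[
 Q(x)=\Bigl(\frac{{\cal L}''}{x}\Bigr)'
 =\frac{2\,[\,4\sinh^4x-x^3\sinh x\cosh x-x^4(2+\cosh2x)\,]}{x^5\sinh^4x}.
\]
Since $Q\sim16x/189$ at zero and $Q\sim8/x^5$ at infinity, $k^2N$ is
integrable and the inversion is justified.

We must check that (\ref{N}) is an admissible occupation. The bracket in $Q$
is even and has no terms of degree below $6$. For $j\ge3$ its coefficient of
$x^{2j}$ is
\[
 \frac{2^{2j-1}}{(2j)!}\,\bigl[\,4^j-4-j(2j-1)(j-1)^2\,\bigr].
\]
This vanishes for $j=3,4$ and is positive for $j=5$. At each further step
$4^j-4$ grows by a factor greater than $4$ and the polynomial by a smaller
factor, so it stays positive. Hence $Q>0$ for $x>0$, and the only remaining
condition is the Pauli bound $N\le2$. Let $Q_*=\max Q$; then
$Q_*\ge Q(1)>0.056$.

The density follows from $\int_0^\infty x^2Q\,dx=2{\cal L}'(0)=2/3$, which
gives $\rho=\int k^2N\,dk/(2\pi^2)=\pi^2AL/(3g_1g_2)$. Thus, in the lowest
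order, {\it an isotropic massless background of finite density induces the
potential {\rm(\ref{Lob})} if and only if it has the spectrum
{\rm(\ref{N})}. In that case
\begin{equation}\label{rel}
 G_Nm_1m_2=\frac{3}{\pi^2}\,g_1g_2\,\rho H ,
\end{equation}
and such a background exists if and only if}
\begin{equation}\label{rho}
 \rho\le\frac{2}{3\pi^5Q_*}\,H^3 .
\end{equation}
The relation (\ref{rel}) takes the place of the estimate $H/G_N\sim\rho$
of~\cite{kor}. The coefficient in (\ref{rho}) is less than $0.04$. For
$H\sim10^{-42}$~GeV the Pauli principle thus allows only
$\rho\lesssim10^{-127}$~GeV$^3$, far below the proposed
$m_\pi^3\sim10^{-3}$~GeV$^3$.

\begin{thebibliography}{99}
\bibitem{fs} G.~Feinberg, J.~Sucher, Phys. Rev. {\bf 166} (1968) 1638.
\bibitem{fey} R.~P.~Feynman, {\it Feynman Lectures on Gravitation},
 Addison-Wesley, 1995, Lecture~2.
\bibitem{kor} V.~Koryukin, {\it Gravitational fields and dark matter},
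 arXiv preprint, March 2003.
\bibitem{hp} C.~J.~Horowitz, J.~Pantaleone, Phys. Lett. B {\bf 319} (1993)
 186, hep-ph/9306222.
\bibitem{fgn} F.~Ferrer, J.~A.~Grifols, M.~Nowakowski, Phys. Rev. D {\bf 61}
 (2000) 057304, hep-ph/9906463.
\bibitem{gho} M.~Ghosh, Y.~Grossman, W.~Tangarife, X.-J.~Xu, B.~Yu,
 JHEP {\bf 02} (2023) 092, arXiv:2209.07082.
\bibitem{bf} S.~Barbosa, S.~Fichet, JHEP {\bf 01} (2025) 021,
 arXiv:2403.13894.
\bibitem{bla} D.~Blas, I.~Esteban, M.~C.~Gonzalez-Garcia, J.~Salvado,
 JHEP {\bf 04} (2023) 039, arXiv:2212.03889.
\bibitem{gx} X.~Gan, H.~Xu, {\it Background-induced forces are
 non-reciprocal}, arXiv:2612.17532.
\bibitem{bw} A.~Bulgac, A.~Wirzba, Phys. Rev. Lett. {\bf 87} (2001) 120404,
 nucl-th/0102018.
\bibitem{nis} Y.~Nishida, Phys. Rev. A {\bf 79} (2009) 013629,
 arXiv:0811.1615.
\bibitem{kk} O.~Kenneth, I.~Klich, Phys. Rev. B {\bf 78} (2008) 014103.
\bibitem{hsw} F.~Hanisch, A.~Strohmaier, A.~Waters, {\it A relative trace
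 formula for obstacle scattering}, arXiv:2002.07291.
\bibitem{aen} M.~Aizenman, A.~Elgart, S.~Naboko, J.~H.~Schenker, G.~Stolz,
 Invent. Math. {\bf 163} (2006) 343.
\bibitem{sim} B.~Simon, {\it Trace Ideals and Their Applications}, 2nd ed.,
 AMS, 2005, Chapter~1.
\bibitem{mcc} C.~A.~McCarthy, Israel J. Math. {\bf 5} (1967) 249.
\bibitem{tz} S.-H.~Tang, M.~Zworski, Math. Res. Lett. {\bf 5} (1998) 261.
\bibitem{frs} A.~C.~Fonseca, E.~F.~Redish, P.~E.~Shanley, Nucl. Phys. A
 {\bf 320} (1979) 273.
\end{thebibliography}

\end{document}
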